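# A Sharp Anisotropy Threshold for Universality at Ramped Quench Dynamical Quantum Phase Transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dynamical quantum phase transitions (DQPTs) after a linear field ramp in the periodically driven XY chain, at arbitrary sweep velocity. For a ramp that starts at infinite field and crosses one critical point, we prove that the critical mode is unique for all sweep velocities and driving frequencies if and only if the anisotropy obeys
$$\gamma\ge\gamma_c=\sqrt{\tfrac12+\tfrac{\ln2}{\pi}}=0.8489\ldots$$
In this range the critical mode increases strictly with the velocity, and the exponent of the dynamical free energy is exactly $\nu=1$. Below $\gamma_c$ a noiseless linear ramp can create three or more critical modes, and their number is unbounded as $\gamma\to0$. For a ramp across both critical points, we prove for every $\gamma$ that DQPTs are not re-entrant in the velocity. Uniqueness persists for large finite initial fields, where one explicit scaling function describes both the pre-saturated and the saturated region.

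## I. Introduction

Quantum simulators can follow the coherent evolution of many-body systems in real time, which raises the question of what is universal far from equilibrium. Dynamical quantum phase transitions (DQPTs), the nonanalyticities in time of the Loschmidt rate function, are a natural setting for this question [1]. They have been observed with trapped ions and cold atoms [2], and their occurrence and scaling after sudden quenches of free-fermion chains are well understood [3,4].

DQPTs also follow ramps [5–7]. They are then produced by critical modes, the momenta whose excitation probability is $1/2$. Kou and Li identified Kibble-Zurek (KZ), pre-saturated (PS) and saturated (S) regions in the defect density of the Ising chain, and expanded the excitation probability in each [8]. Zamani, Naji, Jafari and Langari found the same regions for the critical mode of a driven XY chain [9]. Their numerics showed one critical mode after crossing one critical point, no specific scaling in the PS region, and an exponent $\nu=1\pm0.01$ for all velocities and frequencies. Later work treated noise and long-range pairing [10] and the passage from sudden to slow quenches [11].

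Continuity guarantees a critical mode after a single crossing, but not that it is unique or nondegenerate. This matters because degenerate modes can change the exponent. The value $\nu=1/2$ is known to occur [12], and a pause at the critical point produces both extra modes and $\nu=1/2$ [13]. To our knowledge, whether a plain linear ramp is free of such modes at every velocity has not been decided.

In this paper we show that the answer depends on the anisotropy, and we find the threshold exactly. Above it the single-mode picture of Ref. [9] becomes a theorem, and below it the picture fails. We also obtain the scaling law of the PS region and its crossover to saturation. All results are analytical.

Section II recalls the dynamical free energy. Section III introduces the model and reduces the problem to one parameter-free curve. Section IV contains the results, and Sec. V a discussion. The estimates are proved in the appendices.

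## II. Ramped quench and dynamical free energy

Consider independent two-level modes $k\in(0,\pi)$ with final energies $\pm\varepsilon_k$. Let $p_k$ be the excitation probability at the end of the ramp, and put $q_k=1-2p_k$. With $t$ measured from that instant, the Loschmidt amplitude and the dynamical free energy are [5,6]
$$\mathcal L_k(t)=\cos\varepsilon_kt+iq_k\sin\varepsilon_kt,\qquad g(t)=-\frac1{2\pi}\int_0^\pi\ln|\mathcal L_k(t)|^2\,dk. \tag{1}$$
A critical mode is a zero $k^*$ of $q_k$, and its critical times are $t_n^*=\pi(n+\frac12)/\varepsilon_{k^*}$. We call the mode *simple* if $\partial_kq_k\neq0$ at $k^*$.

## III. Model and exact solution

The model of Ref. [9], with $J=1$ and $\gamma>0$, is
$$\mathcal H=\sum_n\Big[(1+\gamma\cos\omega t)s^x_ns^x_{n+1}+(1-\gamma\cos\omega t)s^y_ns^y_{n+1}-\gamma\sin\omega t\,(s^x_ns^y_{n+1}+s^y_ns^x_{n+1})+h(t)s_n^z\Big],$$
where $h(t)=h_f+vt$ for $t\le0$. After fermionization and passage to the rotating frame, mode $k$ is governed by [9]
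$$H_k=\gamma\sin k\,\sigma^x+(\lambda+\cos k)\,\sigma^z,\qquad \lambda=h+\omega/2. \tag{2}$$
All ground states, probabilities and energies refer to Eq. (2). The critical points are $\lambda=\pm1$, and $\gamma=1$ is the Ising case. The system starts in the ground state at $\lambda_i<-1$ and is ramped to $\lambda_f$. Unless stated otherwise, $\lambda_i=-\infty$. The frequency then enters only through $\lambda_f$.

Introduce
$$x=\frac{\lambda+\cos k}{\sqrt v},\qquad a=\frac{\gamma\sin k}{\sqrt v},\qquad b=a^2.$$
The Schrödinger equation becomes the Landau-Zener equation $i\,d\psi/dx=(a\sigma^x+x\sigma^z)\psi$. Hence $q_k=Q(x,b)$, with $x$ taken at the end of the ramp. The function $Q$ is real analytic for $b>0$ and can be written in parabolic cylinder functions [14]. Our main tool is a global description of its zeros.

**Theorem 1.** *$Q>0$ for $x\le0$. For each $x>0$, $Q(x,\cdot)$ has exactly one zero $b=\beta(x)$, and $\partial_bQ>0$ there. The analytic function $\beta$ has these properties.*

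*(a) $\beta(x)/x^2$ has a negative derivative and decreases from $\infty$ to $0$.*

*(b) $\Phi(x)=\beta(x)/x$ is analytic at $0$, and*
$$\Phi(0)=\sqrt{2/\pi},\qquad \Phi'(0)=-\gamma_c^2,\qquad \Phi'(x)>-\gamma_c^2\quad(x>0). \tag{3}$$

*(c) As $x\to\infty$, $\beta=b_\infty+O(x^{-3})$ with $b_\infty=\ln2/\pi$, and $x\beta'\to0$. The difference $\beta-b_\infty$ changes sign infinitely often.*

The proof occupies Appendices A–C.

The ratio $b/x^2$ does not depend on $v$. By (a), every mode with $\lambda_f+\cos k>0$ therefore has a single threshold velocity,
$$V(k)=\frac{\gamma^2\sin^2k}{\beta(x_k)},\qquad\text{where}\quad \frac{\beta(x_k)}{x_k^2}=\frac{\gamma^2\sin^2k}{(\lambda_f+\cos k)^2}, \tag{4}$$
and $p_k>1/2$ exactly when $v>V(k)$. The critical modes are the solutions of $V(k)=v$. They are simple exactly when $V'(k)\ne0$.

## IV. Results

### A. Number of critical modes

#### 1. Quench across a single critical point

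**Theorem 2.** *Let $|\lambda_f|<1$ and $k_\infty=\arccos(-\lambda_f)$.*

*(i) If $\gamma\ge\gamma_c$, there is exactly one critical mode for every $v>0$. It is simple and increases strictly with $v$, from $0$ to $k_\infty$.*

*(ii) If $\gamma<\gamma_c$, there are at least three critical modes on a nonempty open set of $(\lambda_f,v)$.*

*(iii) For $\lambda_f=0$ and $v=\gamma^2/b_\infty$, the number of critical modes tends to infinity as $\gamma\to0$.*

*Proof.* Put $r=v^{-1/2}$. As $k$ increases, $x$ decreases and $(x,b)$ traces the part $b>0$ of the parabola $b=\gamma^2[r^2-(x-r\lambda_f)^2]$. By Theorem 1, the critical modes correspond, with multiplicity, to the positive zeros of
$$G(x)=\frac{\beta-b}{x}=\Phi(x)+\gamma^2x-\frac{\gamma^2r^2(1-\lambda_f^2)}{x}-2\gamma^2r\lambda_f .$$
This function runs from $-\infty$ to $+\infty$, and
$$G'(x)=\Phi'(x)+\gamma^2+\gamma^2r^2(1-\lambda_f^2)/x^2 .$$

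(i) Equation (3) gives $G'>0$, so there is one zero and it is simple. Thus $V$ is a continuous bijection of $(0,k_\infty)$ onto $(0,\infty)$. It is increasing because $V\to0$ as $k\to0$.

(ii) By Eq. (3), there are small $x_1,c>0$ with $\Phi'(x_1)+\gamma^2+\gamma^2c/x_1^2<0$. The pair $(r^2(1-\lambda_f^2),\,r\lambda_f)$ ranges over all of $(0,\infty)\times\mathbb R$. Set its first entry to $c$, and choose the second so that $G(x_1)=0$. Then $G$ crosses zero downward at $x_1$, so it changes sign at least three times. This persists under small changes of the parameters.

(iii) The parabola is now $b=b_\infty-\gamma^2x^2$, which tends to $b_\infty$ on bounded intervals. Apply Theorem 1(c). ∎

The same function $G$ settles a ramp that stops exactly at the second critical point, $\lambda_f=1$. For $\gamma\ge\gamma_c$ it increases from $G(0)=\sqrt{2/\pi}-2\gamma^2r$. There is one critical mode in $(0,\pi)$ if $v<2\pi\gamma^4$, and none otherwise.

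#### 2. Quench across two critical points

**Theorem 3.** *Let $\lambda_f>1$ and $\gamma>0$, and put $v_c=\max_kV(k)$. There are at least two critical modes for every $v<v_c$, and none for $v>v_c$. Except at finitely many velocities, all critical modes are simple.*

*Proof.* $V$ is positive and analytic on $(0,\pi)$. At both ends $x_k\to\infty$, so $V\to0$. This gives the first claim.

Logarithmic differentiation of Eq. (4), with $x\beta'/\beta\to0$, gives $V'/V=2\cot k\,[1+o(1)]$ at both ends. The zeros of the analytic function $V'$ therefore lie in a compact subinterval, and there are finitely many. ∎

Thus the oscillations of the finite-time Landau-Zener probability never open a second window of velocities with DQPTs.

### B. Scaling of the critical mode

The S region exists only for a finite initial field. Appendix D extends the results to that case.

**Theorem 4.** *Fix $\gamma>0$ and $|\lambda_f|<1$.*

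*(i) If $\gamma\ge\gamma_c$, there is a $\lambda_0(\gamma,\lambda_f)$ such that the critical mode is unique and simple for all $\lambda_i<-\lambda_0$ and all $v>0$.*

*(ii) As $v\to\infty$ and $\lambda_i\to-\infty$, at any relative rate, every critical mode obeys*
$$k_\infty-k^*=\gamma^2\sqrt{\frac{1-\lambda_f^2}{v}}\;F\!\Big(\frac{|\lambda_i|}{\sqrt v}\Big)\,[1+o(1)],\qquad F(X)=\frac1X+\int_0^X\frac{1-\cos \tau^2}{\tau^2}\,d\tau. \tag{5}$$

The threshold in (i) remains sharp, since the sign changes in Theorem 2(ii) survive for large $|\lambda_i|$. The three regions are now described as follows.

**KZ region.** For $\lambda_i=-\infty$ and $v\to0$, Theorem 1(c) gives
$$\gamma^2\sin^2k^*=\frac{v\ln2}{\pi}\,[1+O(v^{3/2})].$$
This is the known square-root law [6,9], with an error bound.

**PS region.** For $1\ll v\ll\lambda_i^2$ we have $F\to\sqrt{\pi/2}$, so
$$k_\infty-k^*\simeq\gamma^2\sqrt{\frac{\pi(1-\lambda_f^2)}{2v}}.$$
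The distance to $k_\infty$ therefore does scale, with exponent $-1/2$.

**S region.** For $v\gg\lambda_i^2$ we have $F\simeq1/X$, which gives the plateau $k_\infty-k^*\simeq\gamma^2\sqrt{1-\lambda_f^2}/|\lambda_i|$.

For $\gamma=1$ and $\lambda_f=0$, the two limits of $F$ agree with the separate expansions of $p_k$ in Ref. [8]. Equation (5) joins them and collapses all anisotropies and frequencies onto one curve.

### C. Scaling of dynamical free energy

A simple mode is known to produce a linear cusp [4,13,15], and we recall why. Near $(k^*,t^*)$, the amplitude $\mathcal L_k(t)$ equals $k-k(t)$ times a nonvanishing analytic function. The complex root moves with velocity $-\varepsilon/(t^*\varepsilon'-iq')$, where primes denote $k$-derivatives at $k^*$. The local integral of $\ln|k-k(t)|^2$ is an analytic function of $t$ plus $2\pi|\mathrm{Im}\,k(t)|$. Hence the singular part of $g$ is
$$g_{\rm sing}(t)=-\frac{\varepsilon\,|q'|}{q'^2+(t^*\varepsilon')^2}\,|t-t^*|+O\big((t-t^*)^2\big). \tag{6}$$
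All such terms have the same sign, so modes that share a critical time cannot cancel.

Our theorems supply the condition $q'\neq0$. Under the hypotheses of Theorem 2(i) or Theorem 4(i), **$\nu=1$ exactly, at every critical time and every sweep velocity.** Under those of Theorem 3, the same holds for all but finitely many $v<v_c$.

## V. Summary and discussion

For a ramp from infinite field, the critical modes are the intersections of a parabola, fixed by the parameters, with one universal curve $\beta(x)$. The sharp slope bound (3) gives the threshold $\gamma_c^2=1/2+\ln2/\pi$. At and above it, in particular for the Ising chain, a single crossing always gives one critical mode and $\nu=1$. Below it, extra modes appear without noise or pauses. The PS and S regions are the two limits of Eq. (5).

We have not determined the exact number of modes after a double crossing, or an explicit value of $\lambda_0$ in Theorem 4.

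## Appendix A: Bloch equations and the half sweep

Let $S$ be minus the Bloch vector, so that $dS/dx=2(a,0,x)\times S$. Put $x=a\tan\theta$ and use the frame
$$e_1=(\sin\theta,0,-\cos\theta),\qquad e_2=(0,1,0),\qquad e_3=(\cos\theta,0,\sin\theta).$$
With a dot for $d/d\theta$, the components in this frame obey
$$\dot S_1=S_3-\kappa S_2,\qquad \dot S_2=\kappa S_1,\qquad \dot S_3=-S_1,\qquad \kappa=\mu\sec^3\theta,\quad\mu=2b. \tag{A1}$$
This is a rotation about $(0,1,\kappa)$. Initially $S=e_3$, and finally $q=S_3$. Let $\chi$ be the angle between $S$ and $e_3$. We use three facts.

**(F1)** $|\dot\chi|\le1$, which is the speed limit of Refs. [15,16]. Hence $q>0$ for $x\le0$. The boundary case $Q(0,b)$ follows from Eq. (A3) below.

**(F2)** As in Berry's adiabatic iteration [17], compare $S$ with the rotation axis, which makes the angle $\vartheta=\operatorname{arccot}\kappa$ with $e_3$. The angle between $S$ and this axis changes by at most the total variation of $\vartheta$. Since $\vartheta$ has a single maximum at $x=0$,
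$$\chi\le2\operatorname{arccot}2b,\qquad |\chi(x)-\chi(\infty)|\le2\vartheta(x)\quad(x\ge0). \tag{A2}$$
The first bound gives $q>0$ for $b>1/2$, whatever the initial field.

For a start at $-\infty$, the Landau-Zener formula reads $\cos\chi(\infty)=1-2e^{-\pi b}$. Since $\tan\vartheta=a/[2(x^2+b)^{3/2}]$, we get $Q\to-1$ as $b\to0$ at fixed $x>0$. All zeros of $Q$ also obey $b=b_\infty+O(x^{-3})$.

For $x\ge1$ we have $\tan\vartheta\le1/\sqrt{27}$. A zero then requires $1-2e^{-\pi b}\le\sin2\vartheta\le\sqrt{27}/14$, and so $b<0.37$.

**(F3)** The derivative of $S_2-\kappa(1-S_3)$ is $-\dot\kappa(1-S_3)$. Hence $S_2\ge0$ for $\theta\le0$.

We also need the state at the crossing, which is known [14]. The spinor with Bloch vector $S$ has $\psi_1\propto\mathcal D_{-1+ib/2}(-\sqrt2e^{-i\pi/4}x)$, where $\mathcal D$ is the parabolic cylinder function. The values of $\mathcal D$ and $\mathcal D'$ at zero give
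$$\frac{\psi_1}{\psi_2}\Big|_{x=0}=\frac a2\,e^{-i\pi/4}\,\frac{\Gamma(\frac12-\frac{ib}4)}{\Gamma(1-\frac{ib}4)}.$$
The squared modulus is $\tanh(\pi b/4)$. By the product formula, the ratio of Gamma functions has phase $\delta=\sum_{l\ge1}(-1)^{l-1}\arctan\frac b{2l}$. With $z=\pi b/2$, this gives
$$S(0)=e^{-z}(1,\,a\eta,\,a\xi),\qquad \eta+i\xi=\sqrt{\frac{e^{\pi b}-1}{b}}\;e^{i(\pi/4+\delta)}. \tag{A3}$$
Define $m=\eta/\xi$ and $L=d\ln\xi/db$. At $b=0$,
$$\xi_0=\sqrt{\pi/2},\qquad L_0=\frac\pi4+\frac{\ln2}2=1.13197\ldots,\qquad \frac{L_0}{\xi_0^2}=\gamma_c^2=0.72063\ldots$$

**Lemma.** *For $0\le b\le1/2$,*
$$1-b\ln2\le m\le1,\qquad L\ge L_0,\qquad 0\le\eta'/\eta\le L,\qquad \xi\eta\ge\tfrac\pi2e^z.$$
*For $b\le0.37$, also $m\le1-0.59b$ and $L\le L_0(1+0.183b)$.*

*Proof.* The alternating series gives $\frac{\ln2}2-\frac{b^2}8\le\delta'\le\frac{\ln2}2$. Taylor's theorem for $m=\cot(\frac\pi4+\delta)$ gives $1-2\delta\le m\le1-2\delta+2\delta^2$. Since $\delta\ge0.3408b$ for $b\le0.37$, the bounds on $m$ follow.

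Next, $L=A+m\delta'$ and $\eta'/\eta=A-\delta'/m$, where $A=\frac\pi4(1+\coth z-1/z)$. From $z/3-z^3/45\le\coth z-1/z\le z/3$ we get $0.394b\le A-\frac\pi4\le\frac{\pi^2}{24}b$. Thus
$$(0.394-0.241-b/8)\,b\;\le\; L-L_0\;\le\;0.207b,$$
with the upper bound for $b\le0.37$. Also $\delta'/m<0.54<A$.

Finally, $\xi\eta=\frac\pi2e^z\frac{\sinh z}{z}\cos2\delta$, and $\frac{\sinh z}z\cos2\delta\ge(1+0.41b^2)(1-0.25b^2)\ge1$. ∎

## Appendix B: Proof of Theorem 1 for $0<x\le1$

By (F2) we may take $b\le1/2$. The Bloch equation shows that $E=S\cdot(a,0,x)=\sqrt{x^2+b}\;Q$ satisfies
$$E_{xxx}=4xE-4(x^2+b)E_x,$$
with $(E,E_x,E_{xx})=e^{-z}(b\xi,-1,2b\eta)$ at $x=0$. Write $E=e^{-z}(bD-x)$. Integrating three times and iterating gives
$$D=\xi+\sum_{l\ge0}(-M)^lP,\qquad P=\eta x^2+\tfrac23x^3+\tfrac16\xi x^4, \tag{B1}$$
where $M$ is the linear map
$$Mx^n=\frac{4b\,x^{n+2}}{(n+1)(n+2)}+\frac{4(n-1)\,x^{n+4}}{(n+2)(n+3)(n+4)}.$$

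For $n\ge2$ and $x\le1$ we have $0\le Mx^n\le\rho x^n$, with $\rho=b/3+4/105$. Thus $\rho<0.21$, and $\rho<0.14$ if $b\le0.3$. Likewise $0\le\partial_xMx^n\le(\frac13+\frac1{10})\partial_xx^n$. The series and its $x$-derivative therefore alternate with decreasing terms, and
$$D\ge\xi+(1-\rho)P,\qquad 0\le D_x\le P_x. \tag{B2}$$

**Derivative in $b$.** Differentiating $\xi$ and $\eta$ in Eq. (B1) contributes an amount between $L\xi$ and $LD$, by the Lemma.

It remains to differentiate $M$. The map $M_b=\partial_bM$ multiplies $x^n$ by at least $2x^2/15$ if $n\le4$, and by at most $2x^2/15$ if $n\ge4$. Since $P$ has degree four and $MP$ contains no power below four,
$$0\le(\partial_bM^l)P\le l\rho^{l-1}M_bP.$$
As $\sum_{l\ge2}l\rho^{l-1}<0.61$, these terms together contribute between $-1.61M_bP$ and $0$. Moreover, $M_bP\le\eta/3+2/15+\xi/45<0.47\xi$. Hence
$$0<\ell:=D_b/D\le L. \tag{B3}$$

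So $bD-x$ has a positive $b$-derivative and at most one zero. At $b=0.3$ the Lemma gives $\xi\ge\xi_0e^{0.3L_0}>1.76$ and $\eta>1.39$. Using $x^2\ge2x-1$,
$$D/x\ge1.76/x+1.19x+0.57x^2\ge1.76/x+2.33x-0.57>10/3 .$$
The zero therefore exists, and $\beta(x)<0.3$.

**Slope.** On the curve, $x=bD$ and $\Phi=1/D$. Implicit differentiation gives
$$-\Phi'=\frac{D_x+\ell}{D^2(1+b\ell)}. \tag{B4}$$
This is positive, so $\beta/x^2$ has a negative derivative. Since $D$ is analytic at $(0,0)$, $\Phi$ is analytic at $0$, with $\Phi(0)=1/\xi_0$ and $\Phi'(0)=-L_0/\xi_0^2=-\gamma_c^2$.

For $x>0$ we must show $(D_x+\ell)/D^2<\gamma_c^2(1+b\ell)$. This is affine in $\ell$, so it suffices to check $\ell=0$ and $\ell=L$. Since $m\ge0.79$, Eq. (B2) gives $mD\ge\eta+\xi x^2/3$. Therefore
$$\frac{D_x}{D^2}=\frac{bD_x}{xD}\le2b\,\frac{\eta+x+\xi x^2/3}{D}\le2b(m+b)\le2b(1+0.41b).$$
This is below $0.68$, which settles $\ell=0$. For $\ell=L$ it now suffices to prove
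$$\frac{L}{\gamma_c^2D^2}=\frac L{L_0}\Big(\frac{\xi_0}\xi\Big)^2\Big(\frac\xi D\Big)^2<1-1.645b-1.14b^2. \tag{B5}$$

We have $\xi\ge\xi_0e^{L_0b}$. Equation (B2) and $x=bD$ also give
$$\xi/D\le1-0.86\,\xi\eta b^2\le1-1.35b^2(1+1.57b).$$
The logarithm of the left side of (B5) is thus at most $-2.08b-2.7b^2-4.2b^3$.

The function $[-\ln(1-1.645b-1.14b^2)-1.645b]/b^2$ has nonnegative Taylor coefficients and is below $4.6$ at $b=0.3$. The logarithm of the right side is thus at least $-1.645b-4.6b^2$.

The difference of these bounds is $b(0.435-1.9b+4.2b^2)$, which is positive because the discriminant is negative. This proves (B5).

## Appendix C: Proof of Theorem 1 for $x\ge1$

**A bound on the oscillating tail.** Let $\theta_f>0$ be the final angle, and let $T$ solve Eq. (A1) with $T(\theta_f)=e_3$. Then $q=S(0)\cdot T(0)$. For any solution $U$, first-order perturbation theory at fixed $\theta_f$ gives
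$$U(0)\cdot\mu\partial_\mu T(0)=\int_0^{\theta_f}\kappa\,(U\times T)_3\,d\theta. \tag{C1}$$

Let $W$ be any unit solution with $W_3(\theta_f)=0$, and define
$$u=\tan\theta,\qquad f=W_3\sec\theta,\qquad K=1+W_2+\kappa W_3.$$
Then $\kappa W_3\,d\theta=\mu f\,du$, and Eq. (A1) gives
$$f_{uu}=\mu W_2,\qquad K_u=3\mu uf,\qquad \frac d{d\theta}\frac K\kappa=(1+W_2)\frac d{d\theta}\frac1\kappa.$$
On $[0,\theta_f]$, $K/\kappa$ is nonincreasing and ends at a nonnegative value. Applying this also to $-W$ gives $0\le K\le2$. For $0<u_0\le u_f$, integration by parts yields
$$\mu\int_{u_0}^{u_f}f\,du=\frac{K(u_f)}{3u_f}-\frac{K(u_0)}{3u_0}+\int_{u_0}^{u_f}\frac{K}{3u^2}\,du. \tag{C2}$$
In particular, this tail has modulus at most $2/(3u_0)$.

**Transversality.** Let $(x,b)$ be a zero of $Q$ with $x\ge1$, so that $b<0.37$. Then $W=S\times T$ is a unit solution. Put $y=W_2(\theta_f)$ and $s=b/x^2=u_f^{-2}$. Let $I=\mu\partial_\mu Q$ at fixed $\theta_f$. We claim that
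$$I\ge0.9\,ab+\tfrac13(1+y)\sqrt s. \tag{C3}$$

By Eq. (C1), $I=T(0)\cdot b\partial_bS(0)+\mu\int_0^{u_f}f\,du$. Take $u_0=1/a$ in Eq. (C2), drop its last term, and substitute $K(u_0)=K(0)+3\mu\int_0^{u_0}uf\,du$. This gives
$$\mu\int_0^{u_f}f\,du\ge\tfrac13(1+y)\sqrt s+\mu\int_0^{1/a}(1-au)f\,du-\tfrac a3K(0).$$
In the rest of the proof of (C3), vectors are evaluated at $\theta=0$. Since $f_{uu}\ge-\mu$, we have $f(u)\ge W_3-W_1u-\mu u^2/2$. Hence $I\ge\Lambda+\frac13(1+y)\sqrt s$, where
$$\Lambda=T\cdot b\partial_bS+a(1-\tfrac23b)W_3-\tfrac13W_1-\tfrac a3W_2-\tfrac a2.$$

Equation (A1) is invariant under reversing $\theta$ together with the first component. So (F1) and (F3) give $T_2,T_3\ge0$. Orthogonality to $S$ gives $T_1=-a(\eta T_2+\xi T_3)$. Substituting Eq. (A3),
$$\Lambda/a+\tfrac12=e^{-z}(c_2T_2+c_3T_3),$$
with
$$c_2=\tfrac12\eta+b\eta'+\tfrac13\xi+(1-\tfrac23b)(1+b\eta^2)+\tfrac13b\xi\eta,$$
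$$c_3=\xi(\tfrac12+bL-\tfrac13m)+(1-\tfrac23b)\,b\xi\eta+\tfrac13(1+b\xi^2).$$
Since $1+b\eta^2+b\xi^2=e^{2z}$, the triangle inequality gives $1=|T|\le e^z(T_2+T_3)$. It therefore suffices to show
$$c_2,\;c_3\;\ge\; e^{2z}(0.5+0.9b). \tag{C4}$$

Use the Lemma, with $\eta\ge\xi_0$, $\xi\ge\xi_0e^{L_0b}$ and $1+b\xi^2\ge e^z\cosh z$. For $b\le0.37$,
$$c_2\ge\tfrac56\xi_0+\tfrac13\xi_0L_0b+(1-\tfrac23b+\tfrac\pi6b)(1+\tfrac\pi2b)\ge2+1.9b,$$
$$e^{-z}c_3\ge\xi_0(1-0.439b)(\tfrac16+1.328b)+\tfrac\pi2b(1-\tfrac23b)+\tfrac13+\tfrac{\pi^2}{24}b^2\ge0.54+3.14b-1.37b^2.$$
The final lower bounds are concave, whereas the targets $e^{2z}(0.5+0.9b)$ and $e^z(0.5+0.9b)$ are convex. Only the endpoints need checking. The case $b=0$ is immediate, and at $b=0.37$ the comparisons are $2.70>2.67$ and $1.51>1.49$. This proves (C4), and hence (C3).

**Uniqueness and slope.** We have $\partial Q/\partial\theta_f=-S_1(\theta_f)=y$. With $w=y\sqrt s/(1+s)$, the chain rule gives
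$$xQ_x=w,\qquad bQ_b=I-w/2\ge0.9\,ab,$$
where the inequality uses (C3) and $|y|\le1$. Every zero in $b$ is thus an upward crossing, and by (F2) there is exactly one. Furthermore,
$$2-\frac{x\beta'}\beta=\frac{2I}{bQ_b}>0,\qquad -\Phi'=s\,\frac{2I+w}{2I-w}.$$
The first relation completes (a) and gives $s\le\beta(1)<0.3$.

If $y\le0$, then $-\Phi'\le s<\gamma_c^2$. If $y>0$, Eq. (C3) and $b\ge s$ give $2I\ge y\sqrt s\,(\frac43+1.8s)$. Then $-\Phi'<\gamma_c^2$ follows from
$$(\tfrac43+1.8s)(1+s)(\gamma_c^2-s)-(\gamma_c^2+s)>0.$$
All nonconstant coefficients of this cubic are negative, and its value at $s=0.3$ exceeds $1.024-1.021$. This completes (b).

**Large $x$.** The estimate of $\beta$ was obtained in (F2), and $|x\beta'/\beta|\le\sqrt s/(0.9ab)\to0$.

At $b=b_\infty$ we have $S_3\to0$ as $x\to\infty$. Integrating the derivative of $S_3+S_2/\kappa$ gives
$$Q=-\frac{S_2}{\kappa}-\int_\theta^{\pi/2}S_2\,d(1/\kappa)=-\frac{\cos^3\theta}{\mu}\,S_2+O(\cos^5\theta).$$
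The last step substitutes $S_2=(S_3-\dot S_1)/\kappa$ and integrates by parts. The vector $(S_1,S_2)$ has length tending to one and angular velocity $\kappa+O(1)$, whose integral diverges. So $Q(x,b_\infty)$ changes sign infinitely often, which proves (c). ∎

## Appendix D: Finite initial field

Let $S^X$ be the solution that starts at $x=-X$, with initial angle $\theta_i$. Zeros of $q$ have $a<1$ and a positive final $x$. We first show that, for $a\le1$ and with $\partial_\mu$ taken at fixed $\theta_i$,
$$|\mu\partial_\mu S^X(0)|\le4a^{2/3}, \tag{D1}$$
$$S^X(0)\to S(0),\qquad \mu\partial_\mu S^X(0)\to b\partial_bS(0)\qquad(X\to\infty,\text{ uniformly in }a). \tag{D2}$$
By reflection, these statements are equivalent to their counterparts for $T(0)$.

Split the integral (C1), with $|U|=1$, at $x=x_0$. The inner part is at most $\int\kappa\,d\theta\le x_0^2+2ax_0$. The tail is at most $2a/(3x_0)$ by Eq. (C2). Taking $x_0=a^{1/3}$ gives (D1).

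By (F1), $|S^X-S|\le a/X$, so the inner part converges uniformly at fixed $x_0$. The tail is uniformly small for large $x_0$. Hence the derivatives converge uniformly. They differ by $O(a/X)$ from $b\partial_b$ at fixed $X$, which identifies the limit and proves (D2).

**Proof of Theorem 4(i).** Since $q_k$ runs from $-1$ to $1$, it suffices to show that $\partial_kq>0$ at every zero. Regard $q$ as a function of $(\mu,\theta_i,\theta_f)$. Then $|\partial q/\partial\theta_{i,f}|\le1$ and
$$\sin k\,\partial_kq=2\cos k\;\mu\partial_\mu q-\sum_{j=i,f}\frac{\partial q}{\partial\theta_j}\cos\theta_j\Big(\frac{\sin k}\gamma\cos\theta_j+\cos k\sin\theta_j\Big). \tag{D3}$$
Suppose there were a sequence of zeros with $\partial_kq\le0$ and $\lambda_i\to-\infty$. The term $j=i$ tends to zero, since $\cos\theta_i\le\gamma/(|\lambda_i|-1)$. Along a subsequence, one of three cases holds.

1. *$v\to0$.* Then $k\to0$, and both $X$ and the final $x$ diverge. By (D2), $q-(1-2e^{-\pi b})\to0$, together with its $\mu\partial_\mu$ derivative. So $b\to b_\infty$, and (D3) tends to $2\ln2>0$.

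2. *$v$ has a finite positive limit.* By (D1) and (D2), $q$ and (D3) differ by $o(1)$ from their values for $\lambda_i=-\infty$. So $k$ tends to the mode of Theorem 2(i), where (D3) is positive.

3. *$v\to\infty$.* Then $a\to0$. Integrating (D1) from $\mu=0$ shows that $S^X(0)\to(1,0,0)$ and $T(0)-(-\sin\theta_f,0,\cos\theta_f)\to0$. The condition $q=0$ forces $\theta_f\to0$, so $k\to k_\infty$ and $\partial q/\partial\theta_f\to-1$. Thus (D3) tends to $\sin k_\infty/\gamma>0$.

Each case is a contradiction. ∎

**Proof of Theorem 4(ii).** Case 3 above holds for every $\gamma$, so $k^*\to k_\infty$ and $S_1^X(0)\to1$.

In fixed Cartesian components of $S^X$, put $Z=S_y+iS_x$ and $n=-S_z$. Then $dZ/dx=-2ixZ+2an$, with $Z(-X)=ia\,n(-X)/X$. Therefore
$$\frac{Z(0)}a=n(-X)\,\frac{ie^{iX^2}}X+2\int_0^Xn(-\tau)\,e^{i\tau^2}d\tau.$$
By (F3), $n$ is monotone on $[-X,0]$, with values between $S_1^X(0)$ and $1$. Fresnel integrals are bounded, so integration by parts lets us replace $n$ by $1$ in the integral, with an error $o(1)$ uniform in $X$.

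Write $S^X(0)\propto(1,a\eta,a\xi)$. Since $F(X)=\cos(X^2)/X+2\int_0^X\sin\tau^2d\tau$ and $\inf F>0$, we obtain $\xi=F(X)[1+o(1)]$ and $\eta=O(1)$.

Equation (B1) holds with these values of $\xi$ and $\eta$, and the final $x$ tends to zero. The condition $x=bD$ therefore reads
$$\lambda_f+\cos k^*=\frac{\gamma^2\sin^2k^*}{\sqrt v}\,F(X)\,[1+o(1)].$$
Finally, $X=|\lambda_i|v^{-1/2}[1+o(1)]$ and $|XF'(X)|\le1/X\le F(X)$, so $X$ may be replaced by $|\lambda_i|/\sqrt v$. Expanding about $k_\infty$ gives Eq. (5). ∎
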